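\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CH}{{\mathcal{H}}}

\begin{document}

\title{A short proof for Berge cycles of consecutive lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Ma proved, as Verstra\"ete had conjectured, that for $r\ge 3$ an average degree of
order $k^{r-1}$ forces an $r$-uniform hypergraph to have Berge cycles of $k$ consecutive
lengths. We give a short, self-contained proof. It runs an ordinary breadth-first search in the
incidence graph and then builds paths greedily. It treats all $r$ at once and does not pass
through linear hypergraphs.

The same argument recovers their theorem for linear hypergraphs and their bound on the length
of the shortest of the cycles.
\end{abstract}

\section{Introduction}

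A graph with many edges has cycles of many nearby lengths. Bondy and Vince \cite{BV} found two
cycles with lengths at most two apart in every graph of minimum degree at least three.
H\"aggkvist and Scott \cite{HS} obtained $k$ consecutive even lengths from a degree condition
quadratic in $k$, and Verstra\"ete \cite{V00} showed that average degree $8k$ is enough.
Bipartite graphs show that odd lengths cannot be forced in this way. In hypergraphs this
obstruction disappears.

An {\it $r$-graph} is a family of $r$-element subsets, called {\it hyperedges}, of a finite
nonempty vertex set. It is {\it linear} if no two hyperedges share two vertices.
A {\it Berge cycle of length $\ell$} consists of distinct vertices $v_1,\dots,v_\ell$ and
distinct hyperedges $e_1,\dots,e_\ell$ with $v_j,v_{j+1}\in e_j$ for all $j$, where
$v_{\ell+1}=v_1$. The following theorem settled a conjecture of Verstra\"ete \cite{V16}.

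\begin{theorem}[Jiang and Ma \cite{JM}]\label{thm:JM}
For each $r\ge 3$ there is a constant $c_r$ such that every $r$-graph of average degree at
least $c_rk^{r-1}$ has Berge cycles of $k$ consecutive lengths.
\end{theorem}

The exponent cannot be lowered, as the complete $r$-graph on $k$ vertices shows.
We prove the theorem in the following explicit form. For $r\ge3$ and $k\ge 1$, put
\[
M=16(k+2)\left(1+\binom{k-1}{r-2}\right).
\]

\begin{theorem}\label{thm:main}
Let $r\ge 3$ and $k\ge 1$. Every $r$-graph with $n$ vertices and at least $Mn$ hyperedges has
Berge cycles of $k$ consecutive lengths, all of them at least $3$.
\end{theorem}

Since $M\le 16(k+2)k^{r-2}\le 48k^{r-1}$, this gives Theorem \ref{thm:JM} with $c_r=48r$.
For all $r$ and $k$, our $M$ is smaller than the coefficient $35k^{r-1}+21k^{r-2}$ obtained
in \cite{JM}. Jiang and Ma also treated linear $r$-graphs, with $7(k+1)$ in place of the
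$2(k+1)$ below, and they bounded the length of the shortest cycle. Both results follow from
our method.

\begin{theorem}\label{thm:linear}
Let $r\ge 3$ and $k\ge 1$. Every linear $r$-graph with $n$ vertices and at least $2(k+1)n$
hyperedges has Berge cycles of $k$ consecutive lengths.
\end{theorem}

\begin{theorem}\label{thm:short}
Let $r\ge 3$, $k\ge1$ and $h\ge 2$. Every $r$-graph with $n$ vertices and at least
$Mn^{1+1/h}$ hyperedges has Berge cycles of $k$ consecutive lengths, the shortest length being
between $3$ and $2h$. For linear $r$-graphs, $M$ may be replaced by $2(k+1)$.
\end{theorem}

The proof of Theorem \ref{thm:JM} in \cite{JM} has three stages. Linear $3$-graphs are handled
first, using a modified search tree, lemmas on paths in edge-colored graphs and hypergraphs,
and a case analysis of how a triple can meet the levels of the tree. General $3$-graphs are
then treated by means of co-degrees, tight paths and the theorem of \cite{V00}. The last stage
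is an induction on $r$. Later work strengthened the linear case to linear cycles \cite{JMY} and
gave new proofs of the related Tur\'an bounds for a single even length \cite{GMV,GMP}. We know
of no other proof of Theorem \ref{thm:JM}.

Two changes let us replace these stages by one lemma about a single level. First, we search in
the incidence graph, and only afterwards represent hyperedges by pairs. Each hyperedge then has
a parent vertex, and we represent it by a pair avoiding that vertex whenever we can. When we
cannot, the obstruction is itself a detour that changes the parity of a cycle. Second, we do
not look for a path whose first edge is special. We keep {\it two} adjacent candidates for the
first edge, and Lemma \ref{lem:two} shows that one of them works wherever the path ends. Any
greedily built path will therefore do.

The other ingredients are known, although we prove all that we use. Closing paths through a
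breadth-first search tree goes back to Bondy and Simonovits \cite{BS}. Labeling a pair by the
position of a third vertex in the tree comes from \cite[Lemma 3.1]{JM}, which is the model for
Claim 1 below. Representing hyperedges by distinct pairs, so that the unrepresented ones are
cliques, is due to Gerbner and Palmer \cite{GP}, and the clique count in Lemma \ref{lem:cliques}
follows \cite{FO,GMP}. Random vertex partitions and the lengthening of a cycle through a third
vertex were used for such problems by F\"uredi and \"Ozkahya \cite{FO} and in \cite{JM}; see
also \cite{JMY}.

Section 2 contains notation and four elementary lemmas. Section 3 bounds the number of
hyperedges in one level, and Section 4 deduces Theorem \ref{thm:main}.
Theorems \ref{thm:linear} and \ref{thm:short} are proved in Section 5, and Section 6 comments
on the constant.

\section{Preliminaries}

\subsection{Notation and terminology}

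Fix $r\ge 3$ and $k\ge 1$, and let $\CH$ be an $r$-graph with $|\CH|$ hyperedges. We reserve
the word {\it edge} for graphs, and write $e(G)$ for the number of edges of a graph $G$. Two
distinct edges are {\it adjacent} if they share an end. A {\it run starting at $m$}, where
$m\ge 3$, is a collection of Berge cycles of lengths $m,m+1,\dots,m+k-1$.

The {\it incidence graph} of $\CH$ has the vertices and the hyperedges of $\CH$ as its
{\it nodes}, and joins each hyperedge to the vertices it contains. Its cycles of length $2\ell$
correspond to the Berge cycles of length $\ell$ in $\CH$.

\subsection{Two lemmas on graphs}

\begin{lemma}\label{lem:degree}
Let $t\ge0$ be an integer. A graph with $N$ vertices and more than $tN$ edges has a connected
subgraph of minimum degree at least $t+1$.
\end{lemma}

\begin{proof}
Delete vertices of degree at most $t$ for as long as possible. At most $tN$ edges are lost, so
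something remains. Take a component of it.
\end{proof}

\begin{lemma}\label{lem:cliques}
If a graph $G$ does not have cycles of all the lengths $3,\dots,k+2$, then it has at most
$\binom{k-1}{r-2}e(G)$ copies of $K_r$.
\end{lemma}

\begin{proof}
The neighborhood $N(x)$ of a vertex $x$ contains no path with $k$ edges, since such a path
together with $x$ would give all these lengths. So every nonempty subgraph of $G[N(x)]$ has a
vertex of degree at most $k-1$. Deleting such vertices one at a time shows that $G[N(x)]$ has
at most $\binom{k-1}{r-2}|N(x)|$ copies of $K_{r-1}$. Sum over $x$ and divide by $r$.
\end{proof}

\subsection{Breadth-first search in the incidence graph}

Choose a vertex of $\CH$ as the root, and let $T$ be a breadth-first search tree of its
component in the incidence graph. Let $L_i$ be the set of vertices at depth $2i$, and let
$\CH_i$ be the set of hyperedges at depth $2i+1$. Every $e\in\CH_i$ is contained in
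$L_i\cup L_{i+1}$. Its parent in $T$ is a vertex $a(e)\in e\cap L_i$, which we call the
{\it apex} of $e$.

For $x,y\in L_i$, let $\rho(x,y)$ be half of their distance in $T$. It equals $2i$ minus the
depth of their lowest common ancestor. Hence it is an integer between $0$ and $2i$, and
\begin{equation}\label{eq:ultra}
\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}\qquad\text{for all }x,y,z\in L_i.
\end{equation}

\begin{lemma}\label{lem:close}
Let $x,y\in L_i$ and $\ell\ge2$. Suppose that the incidence graph has a walk from $x$ to $y$
through exactly $\ell$ hyperedges, all in $\CH_i$, which repeats no node except that possibly
$x=y$. Then $\CH$ has a Berge cycle of length $\rho(x,y)+\ell$.
\end{lemma}

\begin{proof}
All nodes of the walk have depth at least $2i$, while the interior nodes of the path from $x$
to $y$ in $T$ have depth less than $2i$. The two together form a cycle of length
$2\rho(x,y)+2\ell$.
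\end{proof}

The next lemma takes the place of the special-path lemmas of \cite{JM}.

\begin{lemma}\label{lem:two}
Let $K$ be a connected graph with at least two edges, each edge $g$ carrying a label
$a(g)\in L_i$. Choose adjacent edges $e,f$ for which $d=\rho(a(e),a(f))$ is largest. Then for
every edge $g$ of $K$,
\[
\rho(a(e),a(g))=d\qquad\text{or}\qquad\rho(a(f),a(g))=d.
\]
\end{lemma}

\begin{proof}
We can reach $g$ from $e$, and also from $f$, by steps between adjacent edges. So both numbers
are at most $d$, by \eqref{eq:ultra}. If both were less than $d$, then \eqref{eq:ultra} would
give $\rho(a(e),a(f))<d$.
\end{proof}

\section{Consecutive cycles from one level}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:level}
Let $i\ge 0$. If $\CH$ has no run starting at a length at most $\max\{3,2i+2\}$, then
$|\CH_i|\le \frac M2\,(|L_i|+|L_{i+1}|)$.
\end{lemma}

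\begin{proof}
Put $U=L_i\cup L_{i+1}$. Go through the hyperedges of $\CH_i$ in any order. In its turn, a
hyperedge {\it claims} one of its pairs that is still unclaimed, choosing a pair that avoids
its apex if it can. If all its pairs are taken, it claims nothing. Let $G$ be the graph on $U$
formed by the claimed pairs. For an edge $g$ of $G$, let $\hat g$ be the hyperedge that claimed
it, and put $a(g)=a(\hat g)$.

The map $g\mapsto\hat g$ is injective, so every cycle of $G$ gives a Berge cycle of the same
length. A hyperedge that claims nothing spans a $K_r$ in $G$. Lemma \ref{lem:cliques} therefore
gives
\[
|\CH_i|\le\left(1+\binom{k-1}{r-2}\right)e(G),
\]
and it remains to show that $e(G)\le 8(k+2)|U|$.

Call an edge $g$ of $G$ a {\it base pair} if $a(g)\notin g$, and an {\it apex pair} otherwise.
Consider any partition of $U$ into sets $X$ and $Y$. Call $g$ {\it good} if $a(g)\in X$ and
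$g\setminus\{a(g)\}\subseteq Y$.

\medskip

{\bf Claim 1.} There are at most $(k+1)|Y|$ good base pairs.

\medskip

{\it Proof.} Otherwise, by Lemma \ref{lem:degree}, some of them form a connected graph $K$ of
minimum degree at least $k+2$. Its vertices lie in $Y$ and its labels $a(g)$ lie in $X$.
Take $e,f,d$ from Lemma \ref{lem:two}, and let $v_1$ be the common end of $e$ and $f$.
Starting with a third edge at $v_1$, greedily build a path $v_1v_2\dots v_{k+2}$ in $K$. Its
edges $g_j=v_jv_{j+1}$ all differ from $e$ and $f$.

Let $1\le j\le k+1$. After exchanging $e$ and $f$ if necessary, $\rho(a(e),a(g_j))=d$. The walk
\begin{equation}\label{eq:walk}
a(e),\ \hat e,\ v_1,\ \hat g_1,\ v_2,\ \dots,\ v_j,\ \hat g_j,\ a(g_j)
\end{equation}
has its ends in $X$ and its other vertices in $Y$, so it repeats no node except possibly its
ends. Lemma \ref{lem:close} gives a Berge cycle of length $d+j+1$. Thus all the lengths
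$d+2,\dots,d+k+2$ occur, and there is a run starting at $\max\{3,d+2\}$. Since $d\le 2i$, this
is a contradiction. \qed

\medskip

{\bf Claim 2.} There are at most $(k+3)|U|$ good apex pairs.

\medskip

{\it Proof.} Otherwise some of them form a connected graph $K$ of minimum degree at least
$k+4$. Each edge $g$ of $K$ joins $a(g)\in X$ to a vertex of $Y$. Take $e,f,d$ from
Lemma \ref{lem:two}, and let $v_1$ be the common end of $e$ and $f$. Two edges meeting in $X$
have equal labels, and two edges meeting in $Y$ have different labels. So $d\ge1$ and
$v_1\in Y$.

For $g\in\{e,f\}$, choose a vertex $w(g)\in\hat g\setminus g$. The pair $v_1w(g)$ avoids the
apex of $\hat g$, yet $\hat g$ claimed an apex pair. Hence $v_1w(g)$ had already been claimed,
and is an edge of $G$. Now greedily build a path $v_1v_2\dots v_{k+1}$ in $K$ that avoids
$a(e),a(f),w(e)$ and $w(f)$. This is possible because at most $(k-1)+4$ neighbors are forbidden
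at each step.

Let $j\le k$ be odd. Then $v_{j+1}\in X$ is the label of $v_jv_{j+1}$, so after exchanging $e$
and $f$ if necessary, $\rho(a(e),v_{j+1})=d$. Consider the two vertex sequences
\[
a(e),\,v_1,\,v_2,\dots,v_{j+1}\qquad\text{and}\qquad a(e),\,w(e),\,v_1,\,v_2,\dots,v_{j+1}.
\]
In each of them the vertices are distinct, and the first two lie in $\hat e$. Every later pair
of consecutive vertices is an edge $g\ne e$ of $G$, and lies in its own hyperedge $\hat g$.
Lemma \ref{lem:close} gives Berge cycles of lengths $d+j+1$ and $d+j+2$. As $j$ ranges over the
odd numbers up to $k$, we get a run starting at $d+2\le 2i+2$, a contradiction. \qed

\medskip

Finally, put each vertex of $U$ into $X$ or $Y$ independently with probability $1/2$. A base
pair is good with probability $1/8$, an apex pair is good with probability $1/4$, and $|Y|$ has
mean $|U|/2$. Taking expectations in the two claims, we see that $G$ has at most $4(k+1)|U|$
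base pairs and at most $4(k+3)|U|$ apex pairs. So $e(G)\le 8(k+2)|U|$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

Suppose that $\CH$ has $n$ vertices and no run. Apply Lemma \ref{lem:level} to every level of
every component, and add the inequalities. Each hyperedge is counted once. Each vertex is
counted at most twice, and each root only once. Hence $|\CH|<Mn$. \qed

\section{Related results}

\subsection{Linear hypergraphs}

In a linear $r$-graph, Claim 1 is all that is needed, and the greedy choice can do the work of
the partition.

\begin{lemma}\label{lem:linear}
Let $i\ge0$. If $\CH$ is linear and has no run starting at a length at most $2i+2$, then
$|\CH_i|\le(k+1)(|L_i|+|L_{i+1}|)$.
\end{lemma}

\begin{proof}
From each hyperedge of $\CH_i$ choose a pair $g$ that avoids its apex, and define $\hat g$ and
$a(g)$ as before. By linearity the chosen pairs are distinct. If the bound fails, some of them
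form a connected graph $K$ of minimum degree at least $k+2$. Take $e,f,d$ from
Lemma \ref{lem:two}, and let $v_1$ be the common end of $e$ and $f$. Linearity gives
$a(e)\neq a(f)$, so $d\ge 1$.

For $j=1,\dots,k$ in turn, choose an edge $g_j=v_jv_{j+1}$ of $K$ such that $\hat g_j$ contains
none of $a(e),a(f),v_1,\dots,v_{j-1}$. These $j+1\le k+1$ vertices differ from $v_j$, so by
linearity each of them rules out at most one edge at $v_j$, and the choice is possible.

For each $j\le k$ we may assume, as before, that $\rho(a(e),a(g_j))=d$. The walk
\eqref{eq:walk} repeats no node, so Lemma \ref{lem:close} gives a Berge cycle of length
$d+j+1$. This yields a run starting at $d+2\le 2i+2$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:linear}.}
Add these inequalities as in Section 4. \qed

\subsection{Bounding the shortest length}

\noindent{\bf Proof of Theorem \ref{thm:short}.}
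Let $C=M$, or $C=2(k+1)$ in the linear case, and put $t=n^{1/h}$. Suppose that no run starts at
a length at most $2h$. Choose a root and let $S_j=L_0\cup\dots\cup L_j$. Since $|S_0|=1$ and
$|S_h|\le t^h$, there is a $j$ with $0\le j\le h-1$ and $|S_{j+1}|\le t|S_j|$. The hyperedges
meeting $S_j$ are those of $\CH_0,\dots,\CH_j$. By Lemma \ref{lem:level} or
Lemma \ref{lem:linear}, their number is at most
\[
\frac C2\sum_{i=0}^{j}\bigl(|L_i|+|L_{i+1}|\bigr)<C|S_{j+1}|\le Ct|S_j|.
\]
Delete $S_j$ and these hyperedges, and repeat with the same $t$ until no vertex is left. Adding
up, we get $|\CH|<Ctn=Cn^{1+1/h}$. \qed

\section{Future work}

The complete $r$-graph on $k+1$ vertices has average degree $\binom{k}{r-1}$ and no run, while
Theorem \ref{thm:main} finds a run at average degree $rM$. For fixed $r$, the ratio of these two
numbers tends to $16r(r-1)$ as $k\to\infty$. Jiang and Ma \cite{JM} asked for the exact
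threshold, which our argument does not determine.

\end{document}
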